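\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Plane restrictions of the Horrocks--Mumford bundle]
{Four points, one determinant, and the plane restrictions of the
Horrocks--Mumford bundle}
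\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boralevi showed that the restrictions of the Horrocks--Mumford bundle to planes
have six types of minimal free resolution, and described the resulting
filtration of the Grassmannian $\G(2,4)$. We give a short proof that needs no
computer. Five of the types are read off from four points in a plane, and the
sixth occurs where a $10\times10$ determinant does not vanish. The proof also
shows that the five-dimensional stratum is irreducible.
\end{abstract}

\maketitle

\section{Introduction}

The Horrocks--Mumford bundle \cite{HM} is an indecomposable bundle of rank 2 on
the complex projective space $\PP^4$. We write $\FF$ for its twist with
$c_1=-1$ and $c_2=4$. This is the cohomology of a monad
$$
0\to 5\OO_{\PP^4}(-1)\to 2\Omega^2_{\PP^4}(2)\xrightarrow{A}5\OO_{\PP^4}\to0,
$$
where $A$ is given by the five pairs of 2-forms
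$(e_{i+2}\wedge e_{i+3},\,e_{i+1}\wedge e_{i+4})$, $i\in\Z_5$, and the $e_i$
are dual to the coordinates $x_i$.

Barth, Hulek and Moore \cite{BHM} determined the lines and planes on which
$\FF$ jumps. Starting from their results, Boralevi \cite{Bo} sorted all planes
$\pi\subset\PP^4$ by the minimal free resolution
$$
0\to\bigoplus_i\OO_\pi(-a_i)\to\bigoplus_j\OO_\pi(-b_j)\to\FF|_\pi\to0 .
$$
We call $(\underline a)(\underline b)$ the \emph{type} of $\pi$, and denote by
$\VV_{(\underline a)(\underline b)}$ the set of planes of this type in the
Grassmannian $\G=\G(2,4)\subset\PP^9$. The purpose of this note is to give a
simpler proof of her theorem. In the statement we distinguish the strata from
their closures.

\begin{main}
Exactly six types occur. Their strata are locally closed and form the
filtration
$$
\xymatrix@R-2ex@C-3ex{
&\VV_{(4,5)(0,3,3,4)}\ar@{-}[dl]\ar@{-}[dr]&\\
\VV_{(5)(1,1,4)}\ar@{-}[d]&&\VV_{(5)(0,3,3)}\\
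\VV_{(3,4)(1,2,2,3)}\ar@{-}[d]&&\\
\VV_{(4)(1,2,2)}\ar@{-}[d]&&\\
\VV_{(3,3,3)(2,2,2,2,2)}&&}
$$
in which the upper end of each edge lies in the closure of the lower end.
Moreover:
\begin{enumerate}
\item the closure $S$ of $\VV_{(5)(0,3,3)}$ is a smooth surface of degree 25,
the image of Shioda's modular surface under a complete linear system;
\item $\VV_{(4,5)(0,3,3,4)}$ is a union of 25 disjoint smooth conics on $S$;
\item the closure of $\VV_{(5)(1,1,4)}$ is a union of 25 disjoint planes, each
meeting $S$ in one of these conics;
\item $\VV_{(3,4)(1,2,2,3)}$ is irreducible of dimension 4;
\item $\VV_{(4)(1,2,2)}$ is irreducible of dimension 5 and has degree 5, that
is, its closure is a prime divisor in $|\OO_\G(5)|$;
\item $\VV_{(3,3,3)(2,2,2,2,2)}$ is open and dense in $\G$.
\end{enumerate}
The restriction of $\FF$ is unstable on the planes of the first two strata in
this list, and stable on those of the other four.
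\end{main}

The proof in \cite{Bo} bounds the $a_i$ and $b_j$, enumerates the solutions,
and studies the jumping lines of a general bundle of each type. It then obtains
dimensions and a degree bound from minors of a $20\times50$ matrix, with the
help of Macaulay2. It leaves open whether $\VV_{(4)(1,2,2)}$ has components of
smaller dimension; by (5) it has none.

We replace these steps by two observations. First, if $\FF(1)|_\pi$ has a
section, then a section of lowest degree vanishes at four points. The number of
collinear points among them determines both the type of $\pi$ and the highest
order of a jumping line in $\pi$. Second, the planes on which $\FF(1)$ has a
section are the zeros of a single determinant, visibly of degree 5. The
symmetries of $\FF$ force this determinant to be nonzero and irreducible.

Like \cite{Bo}, we take as known the cohomology and symmetries of $\FF$, and the
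results of \cite{BHM} on jumping planes and lines (Theorems \ref{planes} and
\ref{lines} below). These results include the identification of the variety of
jumping planes with the surface in (1). We assume no result of \cite{Bo}, but
we keep three of its ideas: the equation of the conics, the fibration of the
fourfold over the double jumping lines, and the use of the Heisenberg group to
constrain a degree. Reading jumping lines off the zeros of a section is a
classical device; see \cite{Ba} and \cite{Hu79}.

\medskip
\noindent\emph{Notation.} Let $V=\HH^0(\OO_{\PP^4}(1))$, with basis $x_i$,
$i\in\Z_5$, and let $\varepsilon$ be a primitive fifth root of unity. The
Heisenberg group $H\subset\SL(V)$ is generated by $x_i\mapsto x_{i+1}$ and
$x_i\mapsto\varepsilon^ix_i$. Its centre is generated by the scalar
$\varepsilon$, which is a commutator, and the quotient by the centre is
$\Z_5^2$. We use the following standard facts (see \cite{HM} and the survey
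\cite{Hu}).
\begin{itemize}
\item[(A)] For $-3\le t\le1$, the only nonzero groups $\HH^i(\FF(t))$ are
$\HH^2(\FF(-2))$, $\HH^1(\FF)$ and $\HH^1(\FF(1))$. Their dimensions are 2, 5
and 10.
\item[(B)] The normalizer of $H$ in $\SL(V)$ preserves $\FF$. It is
$H\rtimes\Gamma$, where $\Gamma=\SL_2(\Z_5)$ acts on $\Z_5^2$ in the standard
way. As a $\Gamma$-module, $V$ is the sum of two irreducible modules, of
dimensions 2 and 3.
\end{itemize}
Recall that a rank 2 bundle on $\PP^2$ with $c_1=-1$ is stable if and only if
it has no nonzero section.

\section{Minimal resolutions}

Fix a plane $\pi$. Let $N\subset V$ be the 2-dimensional space of linear forms
vanishing on $\pi$, and put
$$
E=\FF|_\pi,\qquad s=s(\pi)=\min\{t : \HH^0(E(t))\ne0\}.
$$

\begin{prop}\label{koszul}
We have $s\ge0$, and there is an exact sequence
$$
0\to\HH^0(E(1))\to N\otimes\HH^1(\FF)\xrightarrow{\mu_\pi}\HH^1(\FF(1))
\to\HH^1(E(1))\to0,
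$$
where $\mu_\pi$ is multiplication. Both middle terms have dimension 10.
\end{prop}

\begin{proof}
Apply (A) to the Koszul resolution
$$
0\to\FF(t-2)\to N\otimes\FF(t-1)\to\FF(t)\to E(t)\to0 .
$$
For $t=-1$, the vanishing of $\HH^0(\FF(-1))$, $\HH^1(\FF(-2))$ and
$\HH^2(\FF(-3))$ gives $\HH^0(E(-1))=0$. For $t=1$, the first term has no
cohomology and $\HH^0(\FF(1))=\HH^2(\FF)=0$, which gives the sequence.
\end{proof}

We recall the resolutions of four points in the plane, using the same notation
for the types of ideal sheaves.

\begin{lem}\label{four}
Let $Z\subset\PP^2$ be a scheme of length 4, and let $m$ be the maximal length
of its intersection with a line. Then $m$ is 2, 3 or 4, and the minimal
resolution of $\II_Z$ is, respectively,
$$
(4)(2,2),\qquad(3,4)(2,2,3),\qquad(5)(1,4).
$$
At most one line meets $Z$ in length $\ge3$.
\end{lem}

\begin{proof}
A subscheme of length 2 spans a line, so $m\ge2$. There are two independent
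conics through $Z$. A line meeting $Z$ in length $\ge3$ is a component of both,
so there is at most one such line. For any line $\ell$, meeting $Z$ in length
$r$ say, we have
\begin{equation}\label{residual}
0\to\II_{Z'}(-1)\xrightarrow{\ \ell\ }\II_Z\to\OO_\ell(-r)\to0,
\end{equation}
where the residual scheme $Z'$ has length $4-r$.

If the two conics have a common component $\ell$, then $Z'$ lies on two
distinct lines, so $r\ge3$. Hence for $m=2$ they are coprime, and $Z$ is their
complete intersection. For $m=4$, $Z$ is the complete intersection of a line
and a quartic.

For $m=3$, take $r=3$ in \eqref{residual}. Then $Z'$ is a point, so
$\HH^1(\II_{Z'}(t))=0$ for $t\ge0$ and \eqref{residual} is exact on graded
modules of sections. The outer terms have resolutions $(3)(2,2)$ and $(4)(3)$,
which the horseshoe lemma combines into $(3,4)(2,2,3)$. The matrix is block
triangular and its only entry of degree 0 lies in the zero block, so this
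resolution is minimal.
\end{proof}

\begin{prop}\label{types}
If $s\ge2$, then $s=2$ and $\pi$ has type $(3,3,3)(2,2,2,2,2)$. If $s\le1$,
then a nonzero section of $E(s)$ vanishes on a scheme $Z$ of length 4, and with
$m$ as in Lemma \ref{four} the type of $\pi$ is as follows:
$$
\begin{array}{c|ccc}
 & m=2 & m=3 & m=4\\ \hline
s=0 & (5)(0,3,3) & (4,5)(0,3,3,4) & (6)(0,2,5)\\
s=1 & (4)(1,2,2) & (3,4)(1,2,2,3) & (5)(1,1,4)
\end{array}
$$
\end{prop}

\begin{proof}
Let $s\ge2$. Then $\HH^1(E(1))=0$ by Proposition \ref{koszul}, and
$\HH^2(E)=\HH^0(E(-2))^*=0$ by Serre duality. Thus $E$ is 2-regular. As it has
no sections in degrees below 2, its minimal resolution is linear:
$$
0\to n\,\OO_\pi(-3)\to(n+2)\,\OO_\pi(-2)\to E\to0 .
$$
From $c_1(E)=-1$ we get $n=3$.

Let $s\in\{0,1\}$. By minimality of $s$, a nonzero section of $E(s)$ does not
vanish on a curve. Its zero scheme $Z$ therefore has length
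$c_2(E(s))=4-s+s^2=4$, and
$$
0\to\OO_\pi(-s)\to E\to\II_Z(s-1)\to0 .
$$
Line bundles on $\pi$ have no $\HH^1$, so this sequence is exact on graded
modules of sections. Hence we obtain a resolution of $E$ by raising all degrees
in Lemma \ref{four} by $1-s$ and adding one generator of degree $s$. It is
minimal because all relations have degree $\ge3>s$.
\end{proof}

\section{Jumping phenomena}

\begin{defn}
A plane $\pi$ is \emph{jumping} if $s(\pi)=0$. A line $\ell$ has \emph{order}
$k\ge0$ if $\FF|_\ell\cong\OO_\ell(k)\oplus\OO_\ell(-1-k)$. We write $k(\pi)$
for the highest order of a line contained in $\pi$.
\end{defn}

Here are the two results that we quote. The Pl\"ucker coordinates of the plane
with equations $\xi,\zeta\in V$ are given by
$\xi\wedge\zeta=\sum_{i<j}p_{ij}\,x_i\wedge x_j$ and $p_{ji}=-p_{ij}$.

\begin{thm}[{\cite[\S3.4]{BHM}, \cite[Proposition 2]{DS}}]\label{planes}
A plane is jumping if and only if the matrix
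\begin{equation}\label{matrix}
\begin{pmatrix}
p_{23}&p_{34}&p_{40}&p_{01}&p_{12}\\
p_{14}&p_{20}&p_{31}&p_{42}&p_{03}
\end{pmatrix}
\end{equation}
has rank $\le1$. The jumping planes form a smooth irreducible surface
$S\subset\PP^9$ of degree 25. It is the image of Shioda's modular surface
$S(5)$ under a complete linear system, denoted $|I+3F|$ in \cite{BHM}.
\end{thm}

\begin{thm}[{\cite[\S\S1.2, 5.5]{BHM}}]\label{lines}
Every line has order $\le3$. The lines of order $\ge2$ form an irreducible
projective surface $J_2\subset\G(1,4)$. The lines of order 3 are the 25
pairwise skew $H$-translates of
$$
\ell_0=\{x_0=x_1+x_4=x_2+x_3=0\}.
$$
\end{thm}

The following formula links these results to the resolutions.

\begin{prop}\label{order}
Let $s\le1$, and let $Z$ and $m$ be as in Proposition \ref{types}. A line
$\ell\subset\pi$ that meets $Z$ in length $r$ has order $\max(r-s,0)$. In
particular $k(\pi)=m-s$, and if $s=1$ then $\pi$ contains at most one line of
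order $\ge2$.
\end{prop}

\begin{proof}
The section defining $Z$ vanishes on $\ell$ along a divisor of degree $r$.
This gives
$$
0\to\OO_\ell(r-s)\to E|_\ell\to\OO_\ell(s-r-1)\to0,
$$
which splits because $r-s\ge-1$. The last claim follows from Lemma \ref{four}.
\end{proof}

A plane of type $(6)(0,2,5)$ would contain a line of order 4, so there is no
such plane. When $s=2$, the bundle $E(2)$ is globally generated, so
$k(\pi)\le1$. Thus the two integers $s(\pi)$ and $k(\pi)$ determine the type of
every plane. Put
$$
D=\{\pi\in\G : s(\pi)\le1\},\qquad X_i=\{\pi\in\G : k(\pi)\ge i\}.
$$
Propositions \ref{types} and \ref{order} now read as follows.

\begin{cor}\label{dictionary}
We have $S\cup X_3\subset X_2\subset D$. The possible types and their strata
are
$$
\begin{array}{c|c|l|l}
s(\pi)&k(\pi)&\text{type}&\text{stratum}\\ \hline
0&3&(4,5)(0,3,3,4)&S\cap X_3\\
0&2&(5)(0,3,3)&S\setminus X_3\\
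1&3&(5)(1,1,4)&X_3\setminus S\\
1&2&(3,4)(1,2,2,3)&X_2\setminus(S\cup X_3)\\
1&1&(4)(1,2,2)&D\setminus X_2\\
2&\le1&(3,3,3)(2,2,2,2,2)&\G\setminus D
\end{array}
$$
\end{cor}

\begin{rem}
Three forms of degrees 6, 4 and 1 without common zeros do define a bundle $E$
on $\PP^2$ of type $(6)(0,2,5)$, with $c_1=-1$, $c_2=4$ and $\HH^0(E(-1))=0$.
So these numerical data cannot exclude the seventh type. Some further
information on $\FF$, such as the absence of lines of order 4, is needed.
\end{rem}

\section{The subvarieties $X_3$, $X_2$ and $D$}

For a line $\ell$, the planes containing $\ell$ form a linear subspace
$P_\ell\cong\PP^2$ of $\PP^9$. By definition, $X_i$ is the union of the
$P_\ell$ over the lines $\ell$ of order $\ge i$.

\begin{prop}\label{X3}
$X_3$ is a union of 25 disjoint planes, each meeting $S$ in a smooth conic.
\end{prop}

\begin{proof}
The 25 lines of order 3 are skew, so the corresponding $P_\ell$ are disjoint.
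By symmetry it is enough to consider $P_{\ell_0}$, as in \cite[\S4]{Bo}. Its
points are the nonzero forms
$$
a\,x_0\wedge(x_1+x_4)+b\,x_0\wedge(x_2+x_3)+c\,(x_1+x_4)\wedge(x_2+x_3),
$$
up to scalars. At such a point the matrix \eqref{matrix} is
$$
\begin{pmatrix}0&-c&-a&a&c\\0&-b&-c&c&b\end{pmatrix},
$$
which has rank $\le1$ exactly on the conic $ab=c^2$.
\end{proof}

\begin{prop}\label{X2}
$X_2$ is closed and irreducible of dimension 4.
\end{prop}

\begin{proof}
The pairs $(\ell,\pi)$ with $\ell\in J_2$ and $\pi\in P_\ell$ form a
$\PP^2$-bundle over $J_2$, hence an irreducible projective fourfold. Its image
in $\G$ is $X_2$. The open subset $X_2\setminus S$ is nonempty by Proposition
\ref{X3}, and over it each fibre is a single point by Proposition \ref{order}.
\end{proof}

It remains to describe $D$. We first find a plane outside it.

\begin{lem}\label{icosahedral}
Let $\pi_0$ be the plane cut out by the 2-dimensional $\Gamma$-submodule of
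$V$. Then $\pi_0\notin D$.
\end{lem}

\begin{proof}
By (B), $\Gamma$ acts on $\pi_0$ through an irreducible 3-dimensional
representation, so it preserves no point and no line of $\pi_0$. Since
$\Gamma$ preserves $\FF$ and a plane contains at most one line of order 3, it
follows that $k(\pi_0)\le2$.

Suppose that $s=s(\pi_0)\le1$. By Corollary \ref{dictionary}, the type of
$\pi_0$ is $(5)(0,3,3)$, $(3,4)(1,2,2,3)$ or $(4)(1,2,2)$. In each case
$\hh^0(\FF(s)|_{\pi_0})=1$, so the scheme $Z$ is unique, and $\Gamma$ permutes
its points, of which there are at most four. But $\Gamma$ is perfect and the
symmetric group $\mathfrak S_4$ is solvable. So $\Gamma$ fixes these points, a
contradiction.
\end{proof}

\begin{prop}\label{quintic}
$D$ is a prime divisor in $|\OO_\G(5)|$.
\end{prop}

\begin{proof}
Let $\NN\subset V\otimes\OO_\G$ be the tautological subbundle of rank 2, so
that $\det\NN=\OO_\G(-1)$. The maps $\mu_\pi$ of Proposition \ref{koszul} are
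the fibres of a map between bundles of rank 10,
$$
\mu:\NN\otimes\HH^1(\FF)\to\HH^1(\FF(1))\otimes\OO_\G .
$$
(This is an instance of the Chow complexes of \cite{ES}.) As $\hh^1(\FF)=5$,
its determinant is a section of $\OO_\G(5)$. The zero set of this section is
$D$, and the section is nonzero by Lemma \ref{icosahedral}.

Since $\operatorname{Pic}\G$ is generated by $\OO_\G(1)$, each component of $D$
is the divisor of a section $f$ of some $\OO_\G(d)$ with $d\ge1$. These
degrees, counted with their multiplicities in $\det\mu$, add up to 5. It is
therefore enough to show that each $d$ is divisible by 5.

The group $H\rtimes\Gamma$ permutes the components, of which there are at most
five, and $H$ acts through $\Z_5^2$. As 25 does not divide $5!$, this action of
$\Z_5^2$ has a nonzero kernel. The kernel is $\Gamma$-stable, so it is all of
$\Z_5^2$. Thus $H$ preserves each component. Then each $f$ is an eigenvector of
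$H$, and so it is fixed by commutators, in particular by the scalar
$\varepsilon$. But this scalar acts on $\bigwedge^2V$ by $\varepsilon^2$, hence
on $f$ by $\varepsilon^{-2d}$. So $5\mid d$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{planes} and Propositions \ref{X3}, \ref{X2} and \ref{quintic},
the sets
$$
S\cap X_3,\quad S,\quad X_3,\quad X_2,\quad D,\quad\G
$$
are closed, of pure dimensions $1,2,2,4,5,6$, and have the properties stated in
(1)--(6). By Corollary \ref{dictionary}, each stratum is obtained from the
corresponding set by removing a closed subset of smaller dimension. So each of
the six strata is nonempty, and is open and dense in that set. The edges of the
diagram are the inclusions $S\cap X_3\subset S$ and
$S\cap X_3\subset X_3\subset X_2\subset D\subset\G$. Finally, $\FF|_\pi$ is
stable exactly when $s(\pi)>0$, that is, outside $S$.
\end{proof}

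\begin{rem}
The inclusion $S\subset X_2$ adds an edge to the diagram of \cite{Bo}: the
stratum $\VV_{(5)(0,3,3)}$ also lies in the closure of $\VV_{(3,4)(1,2,2,3)}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba} W.~Barth, \emph{Moduli of vector bundles on the projective plane},
Invent. Math. 42 (1977), 63--91.

\bibitem{BHM} W.~Barth, K.~Hulek and R.~Moore, \emph{Shioda's modular surface
$S(5)$ and the Horrocks--Mumford bundle}, in Vector bundles on algebraic
varieties (Bombay, 1984), Oxford University Press, 1987, 35--106.

\bibitem{Bo} A.~Boralevi, \emph{The Horrocks--Mumford bundle restricted to
planes}, Collect. Math. 58 (2007), 101--117. Our references are to the version
arXiv:math/0602002.

\bibitem{DS} W.~Decker and F.-O.~Schreyer, \emph{On the uniqueness of the
Horrocks--Mumford bundle}, Math. Ann. 273 (1986), 415--443.

\bibitem{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Resultants and Chow forms
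via exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. 16
(2003), 537--579.

\bibitem{HM} G.~Horrocks and D.~Mumford, \emph{A rank 2 vector bundle on
$\PP^4$ with 15,000 symmetries}, Topology 12 (1973), 63--81.

\bibitem{Hu79} K.~Hulek, \emph{Stable rank-2 vector bundles on $\PP_2$ with
$c_1$ odd}, Math. Ann. 242 (1979), 241--266.

\bibitem{Hu} K.~Hulek, \emph{The Horrocks--Mumford bundle}, in Vector bundles
in algebraic geometry (Durham, 1993), London Math. Soc. Lecture Note Ser. 208,
Cambridge University Press, 1995, 139--177.

\end{thebibliography}
\end{document}
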